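\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage{thmtools, thm-restate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\ALG}{\texttt{ALG}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\ind}[1]{{1}_{#1}}
\newcommand{\E}{\mathbb{E}}

\declaretheorem[name=Theorem]{theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Identity-Truthful Pricing: The Golden Ratio and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A decision-maker sees independent rewards with known distributions in an unknown order, and may accept one of them on arrival. An algorithm is \emph{identity-truthful} if it is told which distribution generated the current reward only after it has decided on that reward. The \emph{identity-truthfulness gap} is the best fraction of the order-aware online optimum that such an algorithm can guarantee. Ezra and Kantor \citep{EK26} introduced this quantity and placed it between $0.500001$ and $0.81$.

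We give a deterministic identity-truthful pricing mechanism that guarantees $1/\varphi\approx0.618$ of the online optimum, where $\varphi$ is the golden ratio. No deterministic algorithm does better, even one that sees the current identity \citep{EFGT23}. This determines the deterministic gap exactly, and answers both open questions of \citep{EK26} for deterministic algorithms. We then show that randomization strictly helps: a lottery over two deterministic pricing mechanisms guarantees $5/8$.
\end{abstract}

\section{Introduction}\label{sec:intro}
We study the problem of selecting one of $n$ independent stochastic rewards, held in boxes that are opened one at a time. The classical benchmark is the prophet, who collects the largest reward. Half of the prophet's expectation is attainable \citep{KS77}, even with one fixed threshold \citep{SC84}, and a larger fraction is not. Thresholds can be read as prices: a seller holds one item, and the first buyer whose value reaches the price takes it.

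A finer benchmark is the optimum online algorithm that knows the arrival order in advance. Against it, the attainable fraction depends on when the decision-maker learns the \emph{identity} of a box, that is, the distribution behind its reward. If identities are revealed on arrival, the fraction is the order-competitive ratio of \citet{EFGT23}. It equals $1/\varphi$ for deterministic algorithms \citep{EFGT23}, where $\varphi=\frac{1+\sqrt5}{2}$, and lies between $0.732$ and $0.829$ for randomized ones \citep{CST24}. If identities are never revealed, the fraction drops to $\frac12$ \citep{EFT24}.

\citet{EK26} proposed the intermediate \emph{identity-truthful} model, in which an identity is revealed just after the decision on its box. A seller in this model may react to who has already visited, but cannot tailor the offer to the present buyer. Their main theorem states that the resulting gap exceeds $\frac12$, and its proof gives the constant $0.500001$. To our knowledge this is the best previous lower bound. They also proved an upper bound of $0.81$, and found an instance on which the best identity-truthful algorithm is not a pricing mechanism. They asked whether pricing attains the optimal gap, and whether the gap differs from the order-competitive ratio.

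The following example, based on the hard instance of \citep{EK26}, shows both the difficulty and the way around it.

\begin{example}[when to lower the price]\label{ex:intro}
Box $G$ holds $1/\epsilon$ with probability $\epsilon$, and $1$ otherwise. Each of many small boxes holds $1$ with a tiny probability, and $0$ otherwise. Let $y$ be the probability that some small box still to come holds $1$, and let $\epsilon\to0$. The optimum online obtains $2$ in every order, so we aim for $2/\varphi\approx1.236$.

Suppose that we post the price $2/\varphi$ until $G$ passes, and then take the first $1$. This yields $1+y$, with $y$ evaluated when $G$ arrives, which suffices if $y\ge 2/\varphi-1\approx0.236$. Suppose instead that we lower the price to $1$ while still waiting for $G$. This yields at least $y+2(1-y)$, with $y$ evaluated at the time of the change, which suffices if $y\le 2-2/\varphi\approx0.764$. Thus, whenever the high price is unsafe, the low price is safe. Our analysis proves such a dichotomy for all instances.
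\end{example}

\subsection{Our Contributions \& Techniques}

Our first result determines the gap of deterministic algorithms.

\begin{restatable}{theorem}{dettheorem}\label{thm:det}
There is a deterministic identity-truthful pricing mechanism with $\E[\ALG]\ge\frac1\varphi\,\E[\OPT]$ for every instance and every arrival order. Consequently, the identity-truthfulness gap of deterministic algorithms is exactly $1/\varphi$.
\end{restatable}

The matching upper bound is due to \citet{EFGT23}. Theorem~\ref{thm:det} settles the two questions above for deterministic algorithms: pricing attains the optimal gap, and this gap equals the order-competitive ratio. The theorem allows point masses and uses no random tie-breaking.

Our second result shows that the general gap is strictly larger than the deterministic one.

\begin{restatable}{theorem}{randtheorem}\label{thm:rand}
The identity-truthfulness gap is at least $\frac58$. This guarantee is achieved by a lottery over two deterministic identity-truthful pricing mechanisms.
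\end{restatable}

Both theorems come from one parameterized algorithm. It receives an affine function $\psi$ and aims for the reward $\psi(\E[\OPT])$. Its default price $\tau$ is $\psi$ applied to the expected maximum of the remaining boxes. Accepting a value of at least $\tau$ is always good enough, so the only risk lies in rejecting a lower value. There are three cases.

If a fixed price already secures $\tau$ from the remaining boxes, the algorithm commits to that price. Otherwise, it tests each remaining box for whether the box has substantial mass below $\tau$, at values that the other boxes could not replace. We call such a box a \emph{major-box}. If there is none, we show that posting $\tau$ for one step is safe whichever box comes next. If there is one, the algorithm holds a lower price until that box has passed. The other boxes are then weak, by the very definition of a major-box, so they are unlikely to take the item early. The gain on the major-box pays for the cases in which they do.

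Theorem~\ref{thm:det} uses $\psi(x)=x/\varphi$. Theorem~\ref{thm:rand} uses the steeper function $\psi(x)=0.68x-0.088B$, where $B$ is a reward that a fixed price secures in every order. Mixing with that fixed price cancels the additive term.

\subsection{Related Work}
\paragraph{Information Gaps.}
The closest work is that of \citet{EK26}. They classify the instance once, at the outset, and use adaptive prices only if the prophet's distribution is very close to the classical worst case. The required closeness is what makes their improvement over $\frac12$ small. We classify the set of remaining boxes repeatedly, and need no approximate description of the distributions.

\paragraph{Online Benchmarks.}
\citet{NSS18} showed that fixed prices cannot beat $\frac12$ against the optimum online, so adaptivity is necessary for our results. \citet{PPSW21} used the same benchmark to study polynomial-time algorithms for online matching.

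\paragraph{Similar Techniques.}
Several of our ingredients are borrowed. Pricing at a $1/\varphi$ fraction of the residual prophet comes from \citet{EFGT23}, as does an induction that pairs the desired ratio with an order-independent lower bound. Their prices depend on the identity of the arriving box. \citet{CST24} compare an adaptive algorithm with a fixed threshold, switch to a fixed threshold in mid-run, and randomize over how ambitious the algorithm is. The idea of lowering the price while waiting for one dominant box, and the term major-box, come from \citet{EK26}; our definition and price are different. The fixed-price bound and the balanced threshold in Section~\ref{subsec:fixed} are also from \citep{EK26}, who report that Correa et al.\ found them independently. The new elements are the test for major-boxes, the proof that both of its outcomes preserve the induction, and the use of an affine guarantee.

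\subsection{Paper Organization}
Section~\ref{sec:model} sets up the model. Section~\ref{subsec:fixed} collects facts on fixed prices, and Section~\ref{subsec:major} defines and studies major-boxes. Section~\ref{subsec:alg} presents the algorithm and proves Theorems~\ref{thm:det} and~\ref{thm:rand}. Section~\ref{sec:hardness} recalls the deterministic upper bound. Two calculations, needed only for Theorem~\ref{thm:rand}, appear in Appendix~\ref{apx:claims}.

\section{Model}\label{sec:model}

\subsection{Preliminaries}
Box $i\in[n]$ holds a reward $v_i\ge0$. The rewards are independent, have finite expectations, and have known distributions that may contain point masses. Indices denote identities and not arrival times. The boxes arrive in an order $\pi$, fixed independently of the rewards and of the algorithm's randomness. An algorithm observes the arriving reward, and either accepts it and stops, or loses it for good.

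An algorithm is \emph{identity-truthful} if each decision depends only on the distributions, its own randomness, the values observed so far (including the current one), and the identities of the \emph{earlier} boxes. It is a \emph{pricing mechanism} if it fixes a price before each arrival, and accepts exactly when the value is at least that price. The benchmark $\OPT$ is the optimal online algorithm that knows $\pi$. If box $i$ arrives first and the optimal expected reward from the later boxes is $O'$, then $\E[\OPT]=\E[\max\{v_i,O'\}]$.

\begin{definition}[\citep{EK26}]
For an identity-truthful algorithm, let $\Gamma(\ALG)$ be the infimum of $\E[\ALG]/\E[\OPT]$ over all instances and orders. The \textbf{identity-truthfulness gap} is the supremum of $\Gamma(\ALG)$ over such algorithms.
\end{definition}

We disregard the trivial instances in which all rewards are almost surely zero.

\subsection{Notations}
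For $S\subseteq[n]$, let $Z_S=\max_{i\in S}v_i$, with $Z_\emptyset=0$. The \emph{residual prophet} is $M(S)=\E[Z_S]$. For $u\ge0$ let
$$
F_S(u)=\Pr[Z_S<u],\qquad s_S(u)=\E[(Z_S-u)^+],\qquad W_S(u)=\int_u^\infty\Big(\frac1{F_S(x)}-1\Big)dx,
$$
where $1/0=\infty$. We write $F_i$ and $s_i$ when $S=\{i\}$. The function $F_S$ is left-continuous. Since $s_S(u)=\int_u^\infty(1-F_S(x))dx$, we have $s_S(u)\le W_S(u)$, and $W_S(u)$ is finite whenever $F_S(u)>0$. We also use the bounds $M(S)\le u+s_S(u)$ and $s_{P\cup Q}(u)\le s_P(u)+s_Q(u)$.

\section{Identity-Truthfulness Gap Lower Bounds}\label{sec:gap}

\subsection{Bounding the Performance of a Fixed Price}\label{subsec:fixed}

We begin with the single-threshold bound of \citep[Claim~1]{EK26}, in a form that allows point masses.

\begin{claim}[\citep{EK26}]\label{cl:fixed}
Suppose a price $u>0$ is posted to the boxes of $P$, in any order, and $p=F_P(u)>0$. The expected reward collected from $P$ is at least $(1-p)u+pW_P(u)$.
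\end{claim}
\begin{proof}
Write $k\prec j$ if box $k\in P$ arrives before box $j$. For $x\ge u$, the probability of accepting a value of at least $x$ is
$$
\sum_{j\in P}(1-F_j(x))\prod_{k\prec j}F_k(u)\ \ge\ \frac{F_P(u)}{F_P(x)}\sum_{j\in P}(1-F_j(x))\prod_{k\prec j}F_k(x)\ =\ p\Big(\frac1{F_P(x)}-1\Big).
$$
For $0<x<u$ this probability is $1-p$. Integrating over $x$ proves the claim.
\end{proof}

For a non-negative integrable random variable $X$, define the finite number
$$
b(X)=\inf\Big\{\ell>0\ :\ \int_\ell^\infty\Big(\frac1{\Pr[X<x]}-1\Big)dx\le\ell\Big\}.
$$

\begin{definition}
For $S\subseteq[n]$ and $u\ge0$, let $b(S)=b(Z_S)$ and $T_S(u)=b(Z_S\cdot\ind{Z_S\ge u})$. Let $B=b([n])$.
\end{definition}

The number $b(S)$ is the balanced-guarantee threshold of \citep{EK26}. By the next claim, $T_S(u)$ can be read as a reward that is secured from $S$ by some fixed price of at least $u$.

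\begin{claim}\label{cl:T}
The following hold for every $S\subseteq[n]$.
\begin{enumerate}[label=(\roman*)]
\item Both $b(S)$ and $T_S(u)$ are non-decreasing in $S$. The function $T_S$ is non-increasing, and equals $b(S)$ on $[0,b(S)]$. In particular, $T_S(u)\le u$ if and only if $u\ge b(S)$, and $T_S(u)<u$ if and only if $u>b(S)$.
\item If $u>b(S)$, then $F_S(u)>0$ and $T_S(u)=(1-F_S(u))u+F_S(u)W_S(u)$.
\item If $u\ge b(S)$, then $s_S(u)\le W_S(u)\le T_S(u)\le b(S)$. In particular, $M(S)\le2b(S)$.
\item Posting $b(S)$ to all boxes of $S$ yields an expected reward of at least $b(S)$ in every order.
\end{enumerate}
\end{claim}
\begin{proof}
Let $b=b(S)$. We have $W_S(\ell)>\ell$ for $0<\ell<b$, and $W_S(b)\le b$ by monotone convergence. If $F_S(b)>0$, then $b>0$, and by left-continuity $W_S$ is finite and continuous around $b$. Hence
\begin{equation}\label{eq:balance}
F_S(b)=0\qquad\text{or}\qquad W_S(b)=b.
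\end{equation}
For $b>0$, part (iv) follows. In the first case a value of at least $b$ is accepted almost surely, and in the second case Claim~\ref{cl:fixed} applies. For $b=0$, part (iv) is trivial.

The monotonicity statements hold because $X\le X'$ implies $b(X)\le b(X')$. The integral in the definition of $T_S(u)$ equals $W_S(\ell)$ for $\ell\ge u$, and equals
\begin{equation}\label{eq:trunc}
(u-\ell)\Big(\frac1{F_S(u)}-1\Big)+W_S(u)
\end{equation}
for $0<\ell<u$. If $u\le b$, then \eqref{eq:trunc} exceeds $\ell$; for $u=b$ this uses \eqref{eq:balance}. So $T_S(u)=b$, which proves (i).

If $u>b$, then $W_S(b)<\infty$ forces $F_S(u)>0$, and $W_S(u)\le b<u$. Expression \eqref{eq:trunc} equals $\ell$ at $\ell=(1-F_S(u))u+F_S(u)W_S(u)$, a point of $[W_S(u),u)$. This proves (ii), and also (iii) for $u>b$. For $u=b$ we have $W_S(b)\le b=T_S(b)$. Finally, $M(S)\le b+s_S(b)\le2b$.
\end{proof}

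We next show that the guarantee $T$ can be accumulated block by block.

\begin{claim}\label{cl:compose}
Let $S$ be the disjoint union of $P$ and $Q$, and let $u>b(S)$. Suppose that we post $u$ to the boxes of $P$, and receive $T_Q(u)$ if none is accepted. The expected reward is at least $T_S(u)$.
\end{claim}
\begin{proof}
Let $p=F_P(u)$ and $q=F_Q(u)$, so that $pq=F_S(u)>0$. For $x\ge u$,
$$
\frac1{F_S(x)}-1=\frac1{F_Q(x)}\Big(\frac1{F_P(x)}-1\Big)+\Big(\frac1{F_Q(x)}-1\Big),
$$
and therefore $qW_S(u)\le W_P(u)+qW_Q(u)$. By Claims~\ref{cl:fixed} and~\ref{cl:T}(ii), the expected reward is at least
\[
(1-p)u+pW_P(u)+p\big((1-q)u+qW_Q(u)\big)\ge(1-pq)u+pqW_S(u)=T_S(u).\qedhere
\]
\end{proof}

\subsection{Hard Sets and Major-Boxes}\label{subsec:major}

From now on, fix $\psi(x)=\lambda x-\mu$ with one of the two parameter choices
$$
\text{(P1)}\quad(\lambda,\mu)=(1/\varphi,\ 0),\qquad\qquad\text{(P2)}\quad(\lambda,\mu)=(0.68,\ 0.088B).
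$$
Under (P2), $\mu$ is computed once from the whole instance and does not change as boxes pass. Define
$$
r=\frac{1-\lambda}{\lambda},\qquad\tau(S)=\psi(M(S)),\qquad d_S(u)=\big(u-\psi(u+s_S(u))\big)^+.
$$
We have $r=\lambda$ under (P1) and $r=\frac8{17}$ under (P2). In both cases $0<r\le\lambda<1$, and $\psi(x)\le x$ for $x\ge0$.

The following lemma says that if a set $R$ offers little at prices of $u$ and above, then $\tau(R)$ is at most $u$. Adding one box can push $\tau$ beyond $u$ only through the surplus of that box.

\begin{lemma}\label{lem:weak}
Let $i\in S$ and $R=S\setminus\{i\}$, and let $u\ge0$ satisfy $T_R(u)\le\psi(u)$. Then
$$
\tau(R)\le u\qquad\text{and}\qquad\tau(S)\le u-d_R(u)+\lambda s_i(u).
$$
If $T_R(u)<\psi(u)$, then $\tau(R)<u$.
\end{lemma}
\begin{proof}
Since $T_R(u)\le u$, Claim~\ref{cl:T} gives $s_R(u)\le T_R(u)\le\psi(u)$. Let $N=\E[\min\{Z_S,u\}]+s_R(u)$. Then
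$$
M(R)\le N,\qquad M(S)\le N+s_i(u),\qquad N\le u+s_R(u).
$$
It suffices to show that $\psi(N)\le u$, strictly if $s_R(u)<\psi(u)$. Indeed, we then have
$$
\psi(N)\le\min\{u,\ \psi(u+s_R(u))\}=u-d_R(u),
$$
and all three statements follow. Under (P1), $N\le u+s_R(u)\le u+u/\varphi=\varphi u$, strictly if $s_R(u)<\psi(u)$. Under (P2), $\psi(N)<u$ by Claim~\ref{cl:num1}.
\end{proof}

We call a set $S$ \textbf{hard} if $\tau(S)>b(S)$. Fix a hard set $S$ and write $\tau=\tau(S)>0$. For $i\in S$ and $u\in[0,\tau]$ define
$$
m_i(u)=\E\big[(v_i-u)\cdot\ind{u\le v_i<\tau}\big],\qquad t_i=\min\{u\in[0,\tau]\ :\ m_i(u)\le r(\tau-u)\}.
$$
Thus $m_i(u)$ is the surplus above $u$ that is forgone when box $i$ faces the price $\tau$. The function $m_i$ is convex and $1$-Lipschitz, and $m_i(\tau)=0$. Therefore
\begin{equation}\label{eq:ti}
m_i(u)\le r(\tau-u)\ \text{ for all }u\in[t_i,\tau],\qquad\text{and}\qquad m_i(t_i)=r(\tau-t_i)\ \text{ if }t_i>0.
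\end{equation}
Moreover $t_i<\tau$, because $m_i(u)\le(\tau-u)\Pr[u\le v_i<\tau]$ and this probability tends to $0$ as $u\uparrow\tau$.

\begin{definition}\label{def:major}
Let $S$ be hard, $i\in S$, and $R=S\setminus\{i\}$. Box $i$ is a \textbf{major-box} of $S$ if
$$
T_R(t_i)<\psi(t_i)-r\,d_R(t_i).
$$
\end{definition}

While waiting for a major-box $i$, the algorithm will post $t_i$. An earlier sale then falls short of $\tau$ by at most $\tau-t_i$. We will see that reaching box $i$ brings a gain of at least the number $\gamma$ defined next. The lemma shows that this gain covers the shortfall.

\begin{lemma}\label{lem:major}
Let $i$ be a major-box of $S$, and let $R=S\setminus\{i\}$. Write $t=t_i$, $\Delta=\tau-t$, $d=d_R(t)$, and
$$
\gamma=r\Delta+\min\Big\{rd,\ (2r-1)t+\frac\mu\lambda\Big\}.
$$
Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item $t>b(R)$, $\ m_i(t)=r\Delta$, and $\Pr[t\le v_i<\tau]\ge r$.
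\item For every $P\subseteq R$, we have $F_P(t)>0$ and $F_P(t)\,\gamma\ge(1-F_P(t))\,\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $0\le T_R(t)<\psi(t)\le t$, so $t>b(R)\ge0$. By \eqref{eq:ti}, $r\Delta=m_i(t)\le\Delta\Pr[t\le v_i<\tau]$. Since $\Delta>0$, this proves (i).

For (ii), let $p=F_R(t)>0$. It suffices to prove $p\gamma\ge(1-p)\Delta$, since this implies $\gamma\ge0$, and $F_P(t)\ge p$. Let $s=s_R(t)$ and $D=t-\psi(t)=(1-\lambda)t+\mu$. Claim~\ref{cl:T}(ii) gives $T_R(t)\ge t-p(t-s)$. By Definition~\ref{def:major} and the definition of $d$,
\begin{equation}\label{eq:p1}
p(t-s)>D+rd\qquad\text{and}\qquad d=(D-\lambda s)^+.
\end{equation}
In particular $pt>D$, so $p>1-\lambda$. Substituting $d\ge D-\lambda s$, and using $r\lambda=1-\lambda$ and $1+r=1/\lambda$, we obtain
\begin{equation}\label{eq:p2}
pt>\frac D\lambda+\big(p-(1-\lambda)\big)s\ge\frac D\lambda.
\end{equation}
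Under (P1), $D/\lambda=rt=\lambda t$, so $p>\lambda$. Also $\gamma\ge r\Delta$, since $2r>1$. Hence $p\gamma\ge\lambda r\Delta=(1-\lambda)\Delta\ge(1-p)\Delta$. Under (P2), Claim~\ref{cl:num2} derives the same conclusion from \eqref{eq:p1} and \eqref{eq:p2}.
\end{proof}

\subsection{The Pricing Algorithm}\label{subsec:alg}

Algorithm~\ref{alg:main} maintains the set $S$ of boxes that have not yet passed. Its prices depend only on the distributions and on the identities of earlier boxes, so it is a deterministic identity-truthful pricing mechanism. In Line~\ref{line:major}, the algorithm recognizes box $i$ only after rejecting it.

\begin{algorithm}[ht]
\caption{Pricing with target function $\psi$ (halts once a reward is accepted)}\label{alg:main}
\begin{algorithmic}[1]
\State $S\gets[n]$.
\While{$S\neq\emptyset$}
  \If{$S$ is not hard}
    \State Post $b(S)$ to all remaining boxes.
  \ElsIf{$S$ has no major-box}
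    \State Post $\tau(S)$ to the next box.
  \Else
    \State Let $i$ be the major-box of $S$ with the smallest index.
    \State Post the fixed price $t_i$ until box $i$ has passed.\label{line:major}
  \EndIf
  \State Remove from $S$ the boxes that have passed.
\EndWhile
\end{algorithmic}
\end{algorithm}

Given an order of a set $S$, let $A$ be the expected reward of the loop when started from $S$. Let $O\le M(S)$ be the expected reward of the optimum online on the same sequence. We call $S$ \textbf{good} if, for every order of $S$,
\begin{align}
A&\ge\psi(O),\tag{I1}\label{I1}\\
A&\ge T_S(u)\quad\text{for all }u\ge\max\{\tau(S),0\}.\tag{I2}\label{I2}
\end{align}
We prove by induction that every set is good. For a hard set, monotonicity of $T_S$ reduces \eqref{I2} to $A\ge T_S(\tau(S))$.

\paragraph{No Major-Boxes.}
Here we must show that the price $\tau(S)$ works for every box that might arrive next.

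\begin{lemma}\label{lem:nomajor}
If $S$ is hard, has no major-box, and all of its proper subsets are good, then $S$ is good.
\end{lemma}
\begin{proof}
Fix an order of $S$. Let $i$ be the first box, $R=S\setminus\{i\}$, and $\tau=\tau(S)$. Let $A'$ and $O'$ be the expected rewards of the algorithm and of the optimum online on $R$. Since $R$ is good and $\tau\ge\tau(R)$, we have $A'\ge T_R(\tau)$. Claim~\ref{cl:compose} gives $A\ge T_S(\tau)$, which is \eqref{I2}.

For \eqref{I1}, define $z\ge0$ by $\psi(z)=A'$. Then $z\ge O'$ by \eqref{I1} for $R$. We claim that also $z\ge\tau(R)$. Otherwise, $u=\tau(R)$ satisfies $T_R(u)\le A'=\psi(z)<\psi(u)$, and Lemma~\ref{lem:weak} gives the contradiction $\tau(R)<u$. Hence, by \eqref{I2} for $R$,
\begin{equation}\label{eq:z}
T_R(u)\le A'\le\psi(u)\qquad\text{for all }u\ge z.
\end{equation}
Since $\psi$ is affine and $O=\E[\max\{v_i,O'\}]$,
\begin{equation}\label{eq:split}
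A-\psi(O)=\E\Big[\big(v_i-\psi(\max\{v_i,O'\})\big)\ind{v_i\ge\tau}\Big]+\lambda\,\E\Big[\big(z-\max\{v_i,O'\}\big)\ind{v_i<\tau}\Big].
\end{equation}

\paragraph{Case 1: $z\ge\tau$.}
If $v_i\ge\tau$, then $v_i\ge\psi(v_i)$ and $v_i\ge\tau\ge\psi(O')$. If $v_i<\tau$, then $\max\{v_i,O'\}\le z$. So both terms of \eqref{eq:split} are non-negative.

\paragraph{Case 2: $z<\tau$.}
Let $h=\E[v_i\cdot\ind{v_i\ge\tau}]$. Since $O'\le z<\tau$, Equation~\eqref{eq:split} gives
\begin{equation}\label{eq:hm}
A-\psi(O)\ge(1-\lambda)h-\lambda m_i(z).
\end{equation}
Set $u=\max\{z,t_i\}<\tau$. By \eqref{eq:z}, Lemma~\ref{lem:weak} applies at $u$. Together with $s_i(u)\le m_i(u)+h$, it yields $\lambda(m_i(u)+h)\ge\tau-u+d_R(u)$. Multiplying by $r$, we get
$$
(1-\lambda)h\ge r(\tau-u)+r\,d_R(u)-(1-\lambda)m_i(u).
$$
Since $m_i$ is $1$-Lipschitz,
$$
\lambda m_i(z)\le\lambda m_i(u)+\lambda(u-z)=\lambda m_i(u)+\psi(u)-A'.
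$$
Substituting both bounds into \eqref{eq:hm} gives
$$
A-\psi(O)\ge\big[r(\tau-u)-m_i(u)\big]+\big[A'-\psi(u)+r\,d_R(u)\big].
$$
The first bracket is non-negative by \eqref{eq:ti}. If $u=z$, the second bracket equals $r\,d_R(z)\ge0$. If $u=t_i$, then by \eqref{eq:z} it is at least $T_R(t_i)-\psi(t_i)+r\,d_R(t_i)$, which is non-negative because $i$ is not a major-box.
\end{proof}

\paragraph{There is a Major-Box.}
Now we must show that the lower price works wherever the major-box sits in the order.

\begin{lemma}\label{lem:withmajor}
If $S$ is hard, has a major-box, and all of its proper subsets are good, then $S$ is good.
\end{lemma}
\begin{proof}
Let $i$ be the major-box chosen by the algorithm, and use the notation $R,\tau,t,\Delta,d,\gamma$ of Lemma~\ref{lem:major}. Fix an order of $S$, and let $P$ and $Q$ be the sets of boxes before and after $i$. Let $A'$ and $O'$ be the expected rewards of the algorithm and of the optimum online on $Q$. The algorithm reaches box $i$ with probability $q=F_P(t)$, and its expected reward from that point on is
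$$
A_i=\E[v_i\cdot\ind{v_i\ge t}]+F_i(t)A'.
$$
Since $T_R(t)<\psi(t)$, Lemma~\ref{lem:weak} gives
\begin{equation}\label{eq:fromweak}
\psi(O')\le\tau(Q)\le\tau(R)\le t\qquad\text{and}\qquad(1-\lambda)s_i(t)\ge r(\Delta+d).
\end{equation}

We first prove \eqref{I1}. Let $\widehat O=\E[\max\{v_i,O',t\}]$. This number is at least $t$, and at least the value of the optimum online from box $i$ onward. Therefore
$$
O\le\E[\max\{Z_P,\widehat O\}]\le\widehat O+s_P(t).
$$
By Claim~\ref{cl:fixed}, $A\ge(1-q)t+q(s_P(t)+A_i)$. We bound $\psi(O)$ by $\tau$ with weight $1-q$, and by $\psi(\widehat O+s_P(t))$ with weight $q$. This gives
$$
A-\psi(O)\ge q\sigma-(1-q)\Delta,\qquad\text{where}\quad\sigma=(1-\lambda)s_P(t)+A_i-\psi(\widehat O).
$$
By Lemma~\ref{lem:major}(ii), it suffices to show that $\sigma\ge\gamma$.

\paragraph{Case 1: $O'\ge t$.}
Here $\psi(\widehat O)=\E[\psi(\max\{v_i,O'\})]$. Values $v_i<t$ contribute $A'-\psi(O')\ge0$ to $A_i-\psi(\widehat O)$. For $v_i\ge t$ we have $\max\{v_i,O'\}\le O'+(v_i-t)$, so
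$$
v_i-\psi(\max\{v_i,O'\})\ge(1-\lambda)(v_i-t)+t-\psi(O')\ge(1-\lambda)(v_i-t).
$$
Thus $\sigma\ge(1-\lambda)s_i(t)\ge r\Delta+rd\ge\gamma$, by \eqref{eq:fromweak}.

\paragraph{Case 2: $O'<t$.}
Here $\widehat O=t+s_i(t)$. We have $t\ge\tau(Q)$ and $t>b(R)\ge b(Q)$. So \eqref{I2} for $Q$ and Claim~\ref{cl:T}(iii) give $A'\ge T_Q(t)\ge s_Q(t)$ and $t\ge s_Q(t)$. Since $\Pr[v_i\ge t]\ge r$,
$$
A_i=s_i(t)+\Pr[v_i\ge t]\,t+\Pr[v_i<t]\,A'\ge s_i(t)+rt+(1-r)s_Q(t).
$$
Using $1-r\ge1-\lambda$, we conclude that
\begin{align*}
\sigma&\ge(1-\lambda)\big(s_P(t)+s_i(t)+s_Q(t)\big)+rt-\psi(t)\\
&\ge(1-\lambda)(M(S)-t)+rt-\psi(t)\\
&=r(\tau-\psi(t))+rt-\psi(t)\ =\ r\Delta+(2r-1)t+\frac\mu\lambda\ \ge\ \gamma,
\end{align*}
where the last equality uses $(1+r)\psi(t)=t-\mu/\lambda$. This completes the proof of \eqref{I1}.

\medskip
It remains to prove \eqref{I2}. Let $\ell=T_S(\tau)<\tau$ and $a=T_Q(\tau)$. Consider the policy that posts $\tau$ to the boxes of $P\cup\{i\}$, and receives $a$ if none is accepted. Let $H$ be its expected reward, and let $H_i=\E[v_i\cdot\ind{v_i\ge\tau}]+F_i(\tau)a$. By Claim~\ref{cl:compose}, $H\ge\ell$.

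By \eqref{I2} for $Q$ we have $A'\ge a$. Moreover, $a\le T_R(t)<\psi(t)$, so $t-a\ge t-\psi(t)\ge d$. Lemma~\ref{lem:major}(i) now gives
\begin{equation}\label{eq:gain}
A_i-H_i\ge\E\big[(v_i-a)\ind{t\le v_i<\tau}\big]=m_i(t)+(t-a)\Pr[t\le v_i<\tau]\ge r\Delta+rd\ge\gamma.
\end{equation}
For $j\in P\cup\{i\}$, let $\alpha_j$ and $\beta_j$ be the probabilities of reaching box $j$ under the prices $t$ and $\tau$, respectively. They are positive, and $\alpha_i=q$. The ratio $\alpha_j/\beta_j$ is the product of $F_k(t)/F_k(\tau)\le1$ over the boxes $k$ preceding $j$. Hence $\alpha_j\ge\kappa\beta_j$ for all these $j$, where $\kappa=\alpha_i/\beta_i$. Therefore
\begin{align*}
A-\ell&=\sum_{j\in P}\alpha_j\E\big[(v_j-\ell)\ind{v_j\ge\tau}\big]+\sum_{j\in P}\alpha_j\E\big[(v_j-\ell)\ind{t\le v_j<\tau}\big]+q(A_i-\ell)\\
&\ge\kappa\Big(\sum_{j\in P}\beta_j\E\big[(v_j-\ell)\ind{v_j\ge\tau}\big]+\beta_i(H_i-\ell)\Big)-(1-q)\Delta+q\gamma\\
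&=\kappa(H-\ell)+q\gamma-(1-q)\Delta\ \ge\ 0.
\end{align*}
The first inequality uses three facts. The terms of the first sum are non-negative. In the second sum, $v_j-\ell\ge-\Delta$, and the total probability is at most $1-q$. The last term is bounded using \eqref{eq:gain}. The final inequality holds by $H\ge\ell$ and Lemma~\ref{lem:major}(ii).
\end{proof}

Combining the cases gives the guarantee of the algorithm.

\begin{lemma}\label{lem:affine}
Under either (P1) or (P2), Algorithm~\ref{alg:main} satisfies $\E[\ALG]\ge\lambda\,\E[\OPT]-\mu$ for every instance and every arrival order.
\end{lemma}
\begin{proof}
Suppose $S$ is not hard, which includes the case $S=\emptyset$. By Claim~\ref{cl:T}(iv), $A\ge b(S)$. Since $b(S)\ge\tau(S)\ge\psi(O)$ and $b(S)\ge T_S(u)$ for all $u$, the set $S$ is good. By Lemmas~\ref{lem:nomajor} and~\ref{lem:withmajor} and induction on $|S|$, all sets are good. The lemma is \eqref{I1} for $S=[n]$.
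\end{proof}

\dettheorem*
\begin{proof}
Apply Lemma~\ref{lem:affine} with (P1). The upper bound is Claim~\ref{cl:hardness} below.
\end{proof}

\randtheorem*
\begin{proof}
With probability $\frac1{1.088}$, run Algorithm~\ref{alg:main} with (P2). With the remaining probability $\frac{0.088}{1.088}$, post the price $B$ to all boxes. By Lemma~\ref{lem:affine} and Claim~\ref{cl:T}(iv), in every order
\[
\E[\ALG]\ge\frac{(0.68\,\E[\OPT]-0.088B)+0.088B}{1.088}=\frac58\,\E[\OPT].\qedhere
\]
\end{proof}

\section{Hardness for Deterministic Algorithms}\label{sec:hardness}

The upper bound in Theorem~\ref{thm:det} is a result of \citet{EFGT23}. We include a short proof for completeness.

\begin{claim}[\citep{EFGT23}]\label{cl:hardness}
No deterministic algorithm that is unaware of the order guarantees more than $1/\varphi$ of the optimum online, even if it sees each identity on arrival.
\end{claim}
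\begin{proof}
Let $\epsilon=(\varphi-1)/K$ for an integer $K\ge2$. Take deterministic boxes with values $\varphi,\varphi-\epsilon,\ldots,1$, and one random box that holds $1/\epsilon$ with probability $\epsilon$ and $0$ otherwise. Present the deterministic boxes in decreasing order, followed by the random box. If the algorithm accepts no deterministic value above $1$, it obtains at most $1$ in expectation, while $\E[\OPT]\ge\varphi$.

Otherwise it accepts some deterministic value $y\in(1,\varphi]$. Move the random box to just after $y$. The algorithm still accepts $y$, while $\E[\OPT]\ge1+(1-\epsilon)(y-\epsilon)\ge1+y-3\epsilon$. The ratio is at most $\varphi/(1+\varphi-3\epsilon)$, which tends to $1/\varphi$ as $K\to\infty$.
\end{proof}

For randomized algorithms we do not determine the gap. By Theorem~\ref{thm:rand} and \citep{EK26}, it lies in $[0.625,\,0.81]$. Whether pricing attains it, and whether it equals the randomized order-competitive ratio, remain open.

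\appendix

\section{Missing Claims}\label{apx:claims}

Both claims concern the parameters (P2). All the quantities involved, other than probabilities, scale linearly with the rewards, so we normalize $B=1$. Then $\psi(x)=0.68x-0.088$ and $r=\frac8{17}$.

\begin{claim}\label{cl:num1}
Let $R\subseteq S\subseteq[n]$ and $u\ge0$ satisfy $s_R(u)\le\psi(u)$. Then $N=\E[\min\{Z_S,u\}]+s_R(u)$ satisfies $\psi(N)<u$.
\end{claim}
\begin{proof}
The conclusion is equivalent to
\begin{equation}\label{eq:goal}
N<1.6+\tfrac{25}{17}(u-1).
\end{equation}
Note that $\psi(u)=0.592+0.68(u-1)$ and $1.47<\frac{25}{17}<1.48$. If $u\le1$, then $N\le u+\psi(u)=1.592+1.68(u-1)$, which implies \eqref{eq:goal}.

Let $u>1$. For every $y\in(0,1]$, the inequality $(8y-1)^2\ge0$ rearranges to
$$
1-y\le\frac{49}{64}+\frac1{64}\Big(\frac1y-1\Big).
$$
Since $b(S)\le1$, Claim~\ref{cl:T} gives $W_S(1)\le1$ and $F_S(x)>0$ for $x>1$. Also $W_S(u)\ge s_S(u)\ge s_R(u)$. Therefore
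\begin{align*}
N&\le1+\int_1^u(1-F_S(x))dx+s_R(u)\\
&\le1+\frac{49}{64}(u-1)+\frac{W_S(1)-W_S(u)}{64}+s_R(u)\\
&\le\frac{65}{64}+\frac{49}{64}(u-1)+\frac{63}{64}\psi(u)\ =\ 1.598375+1.435(u-1),
\end{align*}
which again implies \eqref{eq:goal}.
\end{proof}

\begin{claim}\label{cl:num2}
In the notation of the proof of Lemma~\ref{lem:major}, Inequalities \eqref{eq:p1} and \eqref{eq:p2} imply $p\gamma\ge(1-p)\Delta$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:T}(iii), $M(S)\le2$. Hence $0<t<\tau\le1.272$ and $0<\Delta\le1.272-t$. We have $D=0.32t+0.088$ and $(2r-1)t+\frac\mu\lambda=\frac{2.2-t}{17}$. After dividing by $p$ and subtracting $r\Delta$, the desired inequality becomes
\begin{equation}\label{eq:goal2}
\Big(\frac1p-\frac1\lambda\Big)\Delta\le\min\Big\{rd,\ \frac{2.2-t}{17}\Big\}.
\end{equation}
The right-hand side is non-negative, so we may assume that $p<\lambda$.

By \eqref{eq:p1}, $t>s$, and hence $\lambda t-\lambda s>D+rd$. Also $\lambda s\ge D-d$. Adding the two inequalities gives
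$$
(1-r)d>2D-\lambda t=0.176-0.04t>\tfrac18.
$$
Since $\frac r{1-r}=\frac89$, it follows that $rd>\frac19$.

By \eqref{eq:p2},
$$
\frac1p<\frac{\lambda t}{D}=\frac{17t}{8t+2.2}\le\frac t2+1.19.
$$
The last step is equivalent to $4t^2-6.38t+2.618\ge0$, which holds because $6.38^2<41<16\cdot2.618$. As $1/\lambda>1.47$, we get $0<\frac1p-\frac1\lambda<\frac12(t-0.56)$. So the left-hand side of \eqref{eq:goal2} is at most
$$
g(t)=\tfrac12(t-0.56)(1.272-t).
$$
First, $g(t)\le\frac12\cdot0.356^2<\frac19<rd$. Second,
$$
2.2-t-17g(t)=8.5t^2-16.572t+8.25472>0,
$$
because $16.572^2<275<34\cdot8.25472$. These two bounds prove \eqref{eq:goal2}.
\end{proof}

\end{document}
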